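\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cav}{C^{\mathrm{av}}}
\newcommand{\Cfb}{C^{\mathrm{fb}}}
\newcommand{\mmse}{\mathrm{mmse}}

\begin{document}
\title{Capacity of the Noncoherent Channel with an Arbitrary Stationary Fading Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a flat-fading channel whose gain $G_k$ is unknown to both terminals. The gain is stationary and has finite power, and its law is otherwise arbitrary. The high-SNR capacity has been understood for Gaussian fading and for fading with a finite differential entropy rate. We find the capacity pre-log for every law. It equals $\Pr(G_0\neq0)-d/2$, where $d$ is the information dimension rate of the fading. It is the same under peak and average power constraints, with or without feedback. When $\E\log|G_0|>-\infty$, we also approximate the capacity at every SNR by a formula in a single function, the rate at which pilots of a given power reveal the fading. The error is at most $\log\log\log\mathrm{SNR}$ plus a constant that does not depend on the memory of the fading. We show that the triple logarithm is unavoidable.

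The method adapts the way Shaviv, Nguyen and \"Ozg\"ur approximated the capacity of the energy harvesting channel: 1) we show that the capacity is within a constant of the value of a power control problem in which the entropy of the policy is added to its throughput; 2) we bound this value from both sides; 3) we construct fading laws that attain each of the two bounds.
\end{abstract}

\section{Introduction}

A wireless receiver has to learn the channel from the same signal that carries the data. The cost of doing so is usually computed for Gaussian fading. Many impairments are not Gaussian, however. Obstacles block a link, scatterers appear and disappear abruptly, and oscillators disturb the phase while leaving the amplitude intact.

The basic model is
\begin{equation}\label{eq:channel}
Y_k=G_kX_k+Z_k,
\end{equation}
with unit-power fading $G_k$ and unit-power Gaussian noise $Z_k$. If the receiver knows the fading, the capacity at average power $\rho$ is
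\begin{equation}\label{eq:coherent}
c(\rho)=\E\log(1+\rho|G_0|^2).
\end{equation}
If it does not, two classes of laws are well understood at high SNR. When the fading has a finite differential entropy rate, the capacity grows as $\log\log\rho$ \cite{LM}. When the fading is Gaussian and the input is peak-limited, the \emph{pre-log}, that is, the limiting ratio of the capacity to $\log\rho$, is the measure of the set on which the spectral density vanishes \cite{Lap}. For a general law, the spectrum gives only a lower bound on the pre-log, and even this bound can fail if $G_0$ has an atom at zero \cite{KL}. This leaves several questions open:
\begin{itemize}
\item which property of a general fading process determines the pre-log?
\item can feedback, or a relaxed power constraint, increase the pre-log?
\item is there one formula that covers the logarithmic regime, the double-logarithmic regime and everything between them?
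\item how accurate can such a formula be?
\end{itemize}

\subsection{Our Contribution}

Suppose that pilots of power $a$ are sent at all times, and let $J(a)$ be the information per symbol that the outputs carry about the fading. We call $J$ the \emph{learning curve}. For every stationary law we prove that
\begin{equation}\label{eq:intro1}
C(\rho)=c(\rho)-J(\rho)+O(\log\log\rho),
\end{equation}
even with feedback and an average power constraint. Consequently the pre-log is $\Pr(G_0\ne0)-d/2$. Here $d\in[0,2]$ is the information dimension rate, which counts the real degrees of freedom of the fading per symbol.

When $\E\log|G_0|>-\infty$, we resolve the double-logarithmic term as well:
\begin{equation}\label{eq:intro2}
C(\rho)\approx\max_{a<\rho}\Big\{\log a-J(a)+\log\log\frac{\rho}{a}\Big\}.
\end{equation}
The error is at most $\log\log\log\rho$ plus a constant that depends only on $\E\log|G_0|$. The formula describes a transmitter that spreads its powers over $[a,\rho]$. It is paid the rate $\log a-J(a)$ of its weakest power, plus the entropy of its choice of power level.

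Two regimes appear. If $J(a)$ grows clearly more slowly than $\log a$, the best $a$ is a constant fraction of $\rho$. The capacity is then the coherent capacity less the cost of learning. If $J(a)$ keeps pace with $\log a$, the fading hides the fine structure of the input. The best window is then very wide, and the power levels carry the message.

The triple logarithm is a real effect. We construct two laws whose learning curves differ by at most an absolute constant and whose capacities differ by $\log\log\log\rho-O(1)$. For i.i.d.\ fading and for phase noise with arbitrary memory, we obtain a constant gap.

Our approach comes from Shaviv, Nguyen and \"Ozg\"ur \cite{SNO}. For an energy harvesting transmitter, they separated coding from power control. They showed that a power control policy, combined with amplitude-limited uniform symbols, achieves its throughput up to a constant and up to the entropy of the policy. They then solved the control problem approximately. In their channel the policy is driven by energy arrivals that the receiver does not see, so its entropy is a loss. In ours the policy is driven by the message, so its entropy is a gain. The coupling across time, which in \cite{SNO} comes from the battery, comes here from what each symbol reveals about the fading at other times.

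\subsection{Related Work}

Lapidoth and Moser \cite{LM} found the high-SNR capacity up to $o(1)$ for fading with a finite differential entropy rate. Duality upper bounds and log-uniform input powers, both of which we use, come from their work. Lapidoth \cite{Lap} treated Gaussian fading with an arbitrary spectrum under a peak constraint, using log-uniform powers on a window. He suggested that the pre-log is the same under an average constraint; see also \cite{AKG}. Theorem~\ref{thm:prelog} confirms this for every single-antenna fading law. Gaussian block-stationary and multiple-antenna models are studied in \cite{CV,Morg}, and phase noise with a finite entropy rate in \cite{LapPN}.

The closest work on general laws is that of Koch and Lapidoth \cite{KL}. They proved that, among laws with a given spectrum and no atom at zero, the Gaussian law has the smallest pre-log. To our knowledge, the pre-log of a general law had not been determined.

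Lower bounds of the form ``coherent capacity less a learning penalty'' are standard for Gaussian fading \cite{DH,DM}. What is new in \eqref{eq:intro1} is the converse. Our Lemma~\ref{lem:learn}(b) extends, to arbitrary laws and powers, an inequality used for Gaussian fading with on--off powers in \cite{SH}. The I-MMSE relation \cite{GSV} was used to bound the Gaussian learning penalty in \cite{DSBS}. The output density in Section~\ref{sec:connection} is modeled on Shtarkov's normalized maximum likelihood \cite{Sht}. The information dimension rate is due to Geiger and Koch \cite{GK}. Its link to high-SNR mutual information in additive noise is well known \cite{WSV}, and Lemma~\ref{lem:quant} is a version of that link.

\subsection{Organization of the Paper}

We define the model in Section~\ref{sec:model} and state the results in Section~\ref{sec:results}. Section~\ref{sec:control} treats the power control problem, and Section~\ref{sec:connection} relates it to the capacity. Section~\ref{sec:prelog} derives the pre-log and uses only the two lemmas of Section~\ref{sec:model}. Section~\ref{sec:tight} constructs the extremal laws.

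\section{System Model}\label{sec:model}

Logarithms are natural. We write $H(\cdot)$ for entropy, $\bar H(\cdot)$ for entropy rate and $h(\cdot)$ for differential entropy. For $z\in\mathbb C$, $\lfloor z\rfloor$ rounds the real and imaginary parts down. The letter $K$ denotes an absolute constant that may change from line to line, and $f\asymp g$ means $f/K\le g\le Kf$.

In \eqref{eq:channel}, the $Z_k$ are i.i.d.\ $\mathcal{CN}(0,1)$, and $\{G_k\}_{k\in\mathbb Z}$ is a stationary complex process with $\E|G_0|^2=1$. The fading, the noise and the message are independent. The terminals know the law of the fading but not its realization. We put
\[
P_k=|X_k|^2,\qquad \kappa=-\E\log|G_0|^2\in[0,\infty].
\]
For example, $\kappa=0$ for phase noise and $\kappa\approx0.58$ for a Rayleigh marginal.

Let $C_n(\rho)=\frac1n\sup I(X^n;Y^n)$, where the supremum is over inputs with $P_k\le\rho$ for all $k$. Concatenating independent blocks shows that $nC_n$ is superadditive, so $C(\rho)=\lim_n C_n(\rho)$ exists. Define $\Cav(\rho)$ in the same way under the constraint $\sum_k\E P_k\le n\rho$. Finally, let $\Cfb(\rho)=\limsup_n\frac1n\sup I(M;Y^n)$, where $M$ is any message variable, $X_k$ is a function of $(M,Y^{k-1})$, and $\sum_k\E P_k\le n\rho$. Then $C\le\Cav\le\Cfb$.

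By Fano's inequality, our upper bounds apply to the operational capacities. The lower bounds in Theorems~\ref{thm:main} and \ref{thm:prelog} use i.i.d.\ inputs. Appendix~\ref{app:coding} shows that they are operationally achievable when the fading is ergodic.

\subsection{The Learning Curve}

For $p\in[0,\infty)^n$, let $V_k=\sqrt{p_k}\,G_k+Z_k$ and
\[
J_n(p)=I(G^n;V^n).
\]
Given $X^n$, removing the phase of $X_k$ from $Y_k$ produces $V_k$ in law. Hence, without feedback,
\begin{equation}\label{eq:cond}
h(Y^n|X^n)=n\log\pi e+\E J_n(P^n).
\end{equation}
Let $m(t)$ be the minimum mean-square error (MMSE) in estimating $G_0$ from the two-sided sequence $\{\sqrt t\,G_l+Z_l\}_{l\in\mathbb Z}$. Define
\[
J(a)=\int_0^a m(t)\,dt,\qquad \varphi(a)=a\,e^{-J(a)}.
\]

\begin{lemma}\label{lem:learn}
The following hold.
\begin{enumerate}
\item[(a)] Both $J_n(p)$ and $\sum_k\log(1+p_k)-J_n(p)$ are nondecreasing in each $p_k$.
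\item[(b)] $J_n(p)\ge\sum_{k}J(p_k)$, with equality for i.i.d.\ fading.
\item[(c)] $\frac1nJ_n(a,\dots,a)\to J(a)$. The function $J$ is nondecreasing and concave, with slope at most $1/(1+a)$. In particular, $\varphi$ is nondecreasing and $a/(1+a)\le\varphi(a)\le a$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The I-MMSE relation \cite[Thm.~2]{GSV} states that, for a complex random vector $U$ of finite power and independent standard complex Gaussian noise $Z$, the derivative of $I(U;\sqrt t\,U+Z)$ in $t$ is the MMSE of $U$. Let $\mmse_k(p)$ be the MMSE of $G_k$ given $V^n$. Apply the relation to $(G_k)_{k\in A}$, conditionally on $(V_k)_{k\notin A}$. If the coordinates of $p$ in $A$ share a value $t$ and are raised together, it gives
\begin{equation}\label{eq:immse}
\frac{d}{dt}J_n(p)=\sum_{k\in A}\mmse_k(p).
\end{equation}

(a) Take $A=\{k\}$. Linear estimation from $V_k$ alone gives $0\le\mmse_k(p)\le1/(1+p_k)$.

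(b) Let $p\wedge t$ have coordinates $\min\{p_k,t\}$. As $t$ increases, the coordinates that move are those with $p_k>t$. So \eqref{eq:immse} gives
\[
J_n(p)=\int_0^\infty\sum_{k:\,p_k>t}\mmse_k(p\wedge t)\,dt .
\]
The observations at powers $p\wedge t$ are a degraded version of the two-sided sequence at power $t$. By stationarity, $\mmse_k(p\wedge t)\ge m(t)$, and the inequality follows. For i.i.d.\ fading, both MMSEs equal that of a single observation at power $t$.

(c) Let $m_r(t)$ be the MMSE of $G_0$ from the observations with $|l|\le r$. Martingale convergence gives $m_r(t)\downarrow m(t)$. For $r<k\le n-r$, we have $m(t)\le\mmse_k(t,\dots,t)\le m_r(t)$. The limit follows from \eqref{eq:immse} and bounded convergence. The other claims hold because $m$ is nonincreasing and $0\le m(t)\le1/(1+t)$.
\end{IEEEproof}

The next lemma, proved in Appendix~\ref{app:quant}, compares learning with quantization.

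\begin{lemma}\label{lem:quant}
Let $Q_k=\lfloor G_k/\Delta_k\rfloor$, where $\Delta_k>0$.
\begin{enumerate}
\item[(a)] If, for each $k$, either $p_k\Delta_k^2\ge1/5$ or $Q_k$ is constant, then $J_n(p)\ge H(Q^n)-Kn$.
\item[(b)] If, for each $k$, either $p_k\Delta_k^2\le4$ or $Q_k$ determines $G_k$, then $J_n(p)\le H(Q^n)+Kn$.
\end{enumerate}
\end{lemma}

\section{Main Results}\label{sec:results}

Our approximation uses two functionals of the learning curve,
\[
\Gamma(\rho)=\sup_{0<a<\rho}\varphi(a)\log\frac\rho a,
\qquad
\Psi(\rho)=\int_0^\rho e^{-J(a)}\,da .
\]
Note that $\log\Gamma(\rho)$ is the right-hand side of \eqref{eq:intro2}.

\begin{theorem}\label{thm:main}
For every stationary fading law and every $\rho>0$,
\begin{equation}\label{eq:main}
\log(1+\Gamma(\rho))-\kappa-1.32\le C(\rho)\le\Cav(\rho)\le\log(2+\Psi(\rho)),
\end{equation}
and
\begin{equation}\label{eq:triple}
\log(2+\Psi(\rho))\le\log(1+\Gamma(\rho))+\log\big(3+\log\log(e+\rho)\big).
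\end{equation}
\end{theorem}

The last term in \eqref{eq:triple} is less than $1.82$ nats for all SNRs up to $100$ dB. The lower bound in \eqref{eq:main} is empty when $\kappa=\infty$, as happens if the link can be blocked. The next theorem has no such restriction. Following \cite{GK}, define the lower and upper information dimension rates
\[
\underline d=\liminf_{\ell\to\infty}\frac{\bar H(\{\lfloor \ell G_k\rfloor\})}{\log \ell},
\qquad
\overline d=\limsup_{\ell\to\infty}\frac{\bar H(\{\lfloor \ell G_k\rfloor\})}{\log \ell}.
\]

\begin{theorem}\label{thm:prelog}
For every stationary fading law and every $\rho>0$,
\begin{equation}\label{eq:loglog}
c(\rho)-J(\rho)-1\le C(\rho)\le\Cfb(\rho)\le c(\rho)-J(\rho)+2\log(3+c(\rho))+4 .
\end{equation}
Consequently,
\[
\limsup_{\rho\to\infty}\frac{C(\rho)}{\log\rho}=\Pr(G_0\ne0)-\frac{\underline d}{2},
\qquad
\liminf_{\rho\to\infty}\frac{C(\rho)}{\log\rho}=\Pr(G_0\ne0)-\frac{\overline d}{2},
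\]
and the same holds for $\Cav$ and $\Cfb$.
\end{theorem}

We now introduce the control problem behind Theorem~\ref{thm:main}. The \emph{throughput} of a power sequence $p$ is
\[
T(p)=\frac1n\Big(\sum_{k=1}^n\log p_k-J_n(p)\Big).
\]
A \emph{policy} is a random vector $P^n$ with a density on $[0,\rho]^n$. Its \emph{reward} is
\[
\frac1n\big(h(P^n)-\E J_n(P^n)\big)=\E\,T(P^n)+\frac1nh(\log P_1,\dots,\log P_n),
\]
where the equality holds whenever each $\E\log P_k$ is finite. The reward is thus the throughput plus the entropy of the power levels. By the Gibbs variational principle, the largest reward is
\begin{equation}\label{eq:W}
W_n(\rho)=\frac1n\log\int_{[0,\rho]^n}e^{-J_n(p)}\,dp .
\end{equation}

\begin{theorem}\label{thm:control}
We have $W_n(\rho)\le\log\Psi(\rho)$ for all $n$, with equality for i.i.d.\ fading, and $\liminf_nW_n(\rho)\ge\log\Gamma(\rho)$. Moreover,
\begin{equation}\label{eq:PsiGamma}
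\Psi(\rho)\le1+\Gamma(\rho)\big(e-1+\log\log(e+\rho)\big).
\end{equation}
\end{theorem}

The following theorem is the counterpart of the capacity--throughput relation in \cite[Thm.~4]{SNO}.

\begin{theorem}\label{thm:connection}
For all $n$ and $\rho>0$,
\[
W_n(\rho)-1-\kappa\le C_n(\rho)\le W_n(\rho)+\log\Big(1+\frac1{\log(1+\rho)}\Big).
\]
In addition, $\Cav(\rho)\le\log(e-1+\Psi(\rho))$.
\end{theorem}

These two theorems imply Theorem~\ref{thm:main}. Indeed, $C\ge0$ and $C\ge\log\Gamma-1-\kappa$ together give $1+\Gamma\le e^{C+\kappa}(1+e)$, and $\log(1+e)<1.32$. The upper bound in \eqref{eq:main} follows from $e-1<2$. Inequality \eqref{eq:triple} follows from \eqref{eq:PsiGamma}.

For $\rho\ge1$, then, the control problem determines the capacity to within a constant. The triple logarithm enters only when we summarize that problem by the learning curve, and the next theorem shows that this loss cannot be avoided.

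\begin{theorem}\label{thm:tight}
There are arbitrarily large $\rho$ for which one can find two stationary ergodic laws $\mathsf A$ and $\mathsf B$, each with $\kappa\le\log5$, such that $\sup_a|J_{\mathsf A}(a)-J_{\mathsf B}(a)|\le K$ and
\[
C_{\mathsf A}(\rho)\ge\log(2+\Psi_{\mathsf A}(\rho))-K,\qquad
C_{\mathsf B}(\rho)\le\log(1+\Gamma_{\mathsf B}(\rho))+K,
\]
\[
C_{\mathsf A}(\rho)-C_{\mathsf B}(\rho)\ge\log\log\log\rho-K .
\]
\end{theorem}

Thus each side of \eqref{eq:main} is tight up to a constant. No formula that is stable under bounded changes of $J$ can approximate the capacity of all laws with an error of smaller order. For several natural classes, on the other hand, the gap is constant. The following corollary is proved in Appendix~\ref{app:examples}.

\begin{corollary}\label{cor:examples}
The following hold for all $\rho>0$.
\begin{enumerate}
\item[(a)] For i.i.d.\ fading, $\log\Psi(\rho)-1-\kappa\le C(\rho)\le\Cav(\rho)\le\log(2+\Psi(\rho))$.
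\item[(b)] If $|G_k|=1$, with arbitrary memory, then $C(\rho)$ and $\Cav(\rho)$ are within $K$ of $\log(1+\rho)-J(\rho)$.
\item[(c)] Suppose that at each time $G_k$ is redrawn from $\mathcal{CN}(0,1)$ with probability $\epsilon\in(0,1/2]$, and otherwise equals $G_{k-1}$. Then $C(\rho)$ and $\Cav(\rho)$ are within $2.7$ nats of $(1-\epsilon)\log(1+\rho)$.
\end{enumerate}
\end{corollary}

The process in (c) has the same marginal and the same spectrum as a Gauss--Markov process, whose capacity grows only as $\log\log\rho$ \cite{LM}.

\section{Optimal Power Control: Proof of Theorem~\ref{thm:control}}\label{sec:control}

\subsection{Upper Bounding the Reward}

By Lemma~\ref{lem:learn}(b), the integrand in \eqref{eq:W} is at most $\prod_ke^{-J(p_k)}$, with equality for i.i.d.\ fading. Integrating gives $W_n\le\log\Psi$, again with equality for i.i.d.\ fading.

\subsection{An Approximately Optimal Policy}

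Fix $a\in(0,\rho)$, and let the $\log P_k$ be i.i.d.\ and uniform on $[\log a,\log\rho]$. The entropy of the power levels is $\log\log(\rho/a)$ per symbol.

By Lemma~\ref{lem:learn}(a), $T$ is nondecreasing in each coordinate, since $\log\frac{p}{1+p}$ is increasing. Hence $T(P^n)\ge T(a,\dots,a)$ for every realization. The right-hand side tends to $\log\varphi(a)$ by Lemma~\ref{lem:learn}(c). Therefore
\[
\liminf_nW_n\ge\log\varphi(a)+\log\log(\rho/a).
\]
Taking the supremum over $a$ gives $\liminf_nW_n\ge\log\Gamma$.

\subsection{The Gap between the Bounds}

Substituting $a=\rho e^{-u}$ gives $\Psi=\int_0^\infty\varphi(\rho e^{-u})\,du$. Put $u_0=\log(e+\rho)\ge1$ and split the integral into three parts.
\begin{itemize}
\item For $u\le1$, we have $\varphi(\rho e^{-u})\le e^{1-u}\varphi(\rho/e)\le e^{1-u}\Gamma$, because $\varphi(a)/a$ is nonincreasing. This part contributes at most $(e-1)\Gamma$.
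\item For $1\le u\le u_0$, the definition of $\Gamma$ gives $\varphi(\rho e^{-u})\le\Gamma/u$. This part contributes at most $\Gamma\log u_0$.
\item For $u\ge u_0$, we use $\varphi(a)\le a$. This part contributes at most $\rho e^{-u_0}\le1$.
\end{itemize}
Adding the three parts proves \eqref{eq:PsiGamma}.

\section{Connection between Capacity and Throughput: Proof of Theorem~\ref{thm:connection}}\label{sec:connection}

\subsection{Upper Bounds}

Both bounds use the inequality $h(Y)\le-\E\log q(Y)$, which holds for any density $q$, and the identity $\E[|Y_k|^2\,|\,X^n]=1+P_k$.

\subsubsection{Peak Power}
Let $\nu$ be Lebesgue measure on $(0,\rho]$ plus a unit mass at $0$. For $t\ge0$, define
\[
f(t|0)=e^{-t},\qquad f(t|a)=\frac{t}{(1+a)^2}\,e^{-t/(1+a)}\quad(a>0).
\]
Each $f(\cdot|a)$ is a probability density. For $a>0$, $f(t|a)$ is the derivative of $e^{-t/(1+a)}$ in $a$. Hence
\begin{equation}\label{eq:envelope}
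e^{-t/(1+p)}=\int_{[0,p]}f(t|a)\,\nu(da),\qquad0\le p\le\rho .
\end{equation}
Put $w(p)=e^{-J_n(p)}$ and $\Omega=\int w\,d\nu^{\otimes n}$. Then
\[
q(y^n)=\frac1{\pi^n\Omega}\int w(a)\prod_{k=1}^nf(|y_k|^2\,|\,a_k)\,\nu^{\otimes n}(da)
\]
is a density on $\mathbb C^n$. Fix $p\in[0,\rho]^n$, and restrict this integral to the box where $a_k\le p_k$ for all $k$. On the box, $w(a)\ge w(p)$ by Lemma~\ref{lem:learn}(a). So \eqref{eq:envelope} gives
\[
-\log q(y^n)\le\log(\pi^n\Omega)+J_n(p)+\sum_k\frac{|y_k|^2}{1+p_k}.
\]
Substitute $p=P^n$ and $y^n=Y^n$, and take expectations. This yields $h(Y^n)\le n\log\pi e+\log\Omega+\E J_n(P^n)$. By \eqref{eq:cond}, $I(X^n;Y^n)\le\log\Omega$.

It remains to remove the mass at $0$. Lemma~\ref{lem:learn}(a) gives $w(\dots,a,\dots)\ge w(\dots,0,\dots)/(1+a)$. Integrating over $a\in[0,\rho]$,
\[
w(\dots,0,\dots)\le\frac1{\log(1+\rho)}\int_0^\rho w(\dots,a,\dots)\,da .
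\]
Applying this in each coordinate gives $\Omega\le(1+1/\log(1+\rho))^ne^{nW_n}$, as required.

\subsubsection{Average Power}
Let $\tilde J(t)=J(t-1)$ for $t\ge1$ and $\tilde J(t)=t-1$ for $0\le t<1$. By Lemma~\ref{lem:learn}(c), $\tilde J$ is nondecreasing and concave. Jensen's inequality gives $\E[\tilde J(|Y_k|^2)\,|\,X^n]\le J(P_k)$. Choose
\[
q(y)=\frac1{\pi\Omega'}\exp\Big(-\tilde J(|y|^2)-\frac{|y|^2}{1+\rho}\Big),\qquad
\Omega'=\int_0^\infty e^{-\tilde J(t)}e^{-t/(1+\rho)}\,dt .
\]
The power constraint then implies
\[
h(Y^n)\le\sum_kh(Y_k)\le n\log(\pi e\Omega')+\sum_k\E J(P_k).
\]
By \eqref{eq:cond} and Lemma~\ref{lem:learn}(b), $I(X^n;Y^n)\le n\log\Omega'$.

The weight $e^{-t/(1+\rho)}$ lies in $[0,1]$ and has integral $1+\rho$, while $e^{-\tilde J}$ is nonincreasing. Replacing the weight by the indicator of $[0,1+\rho]$ can therefore only increase the integral. Thus
\[
\Omega'\le\int_0^{1+\rho}e^{-\tilde J(t)}\,dt=e-1+\Psi(\rho).
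\]

\subsection{Lower Bound}

Assume $\kappa<\infty$, and take any policy with finite reward. Send $X_k=\sqrt{P_k}\,e^{i\Theta_k}$, where the phases are i.i.d., uniform and independent of $P^n$. Then $h(X^n)=h(P^n)+n\log\pi$. Since conditioning reduces entropy,
\[
h(Y^n)\ge h(Y^n|G^n,Z^n)=h(X^n)+\sum_k\E\log|G_k|^2=h(P^n)+n\log\pi-n\kappa .
\]
Subtracting \eqref{eq:cond} gives $I(X^n;Y^n)\ge h(P^n)-\E J_n(P^n)-n(1+\kappa)$. Maximizing over policies completes the proof.

\section{The Pre-Log: Proof of Theorem~\ref{thm:prelog}}\label{sec:prelog}

In this section we write $c=c(\rho)$.

\subsection{Upper Bound}

With feedback, the powers may depend on the fading, so Lemma~\ref{lem:learn}(b) cannot be applied to them. We instead reveal a low-entropy description of the fading amplitude and top up each symbol to power $\rho$. Define
\[
L_k=\big\lfloor\log(1+\rho|G_k|^2)\big\rfloor,\qquad v_k=\frac{e^{L_k+1}-1}{\rho},\qquad \bar P_k=\max\{P_k,\rho\}.
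\]
Then $|G_k|^2\le v_k$ and $\E\log(1+\rho v_k)\le c+1$. Since $L_k$ is a nonnegative integer with mean at most $c$,
\begin{equation}\label{eq:HL}
H(L_k)\le1+\log(1+c).
\end{equation}
Also, $1+\bar P_kv_k\le(1+\rho v_k)(1+P_k/\rho)$. Jensen's inequality and the power constraint give
\begin{equation}\label{eq:topup}
\frac1n\sum_k\E\log(1+\bar P_kv_k)\le c+1+\log2 .
\end{equation}

The top-up observations are $U_k=\sqrt{\bar P_k-P_k}\,G_k+Z_k'$, where the $Z_k'$ are fresh standard complex Gaussian noises. The message is independent of $L^n$, and $h(Y^n|M,G^n)=n\log\pi e$. Therefore
\begin{align}
I(M;Y^n)&\le I(M;Y^n|L^n)\nonumber\\
&=\big[h(Y^n|L^n)-n\log\pi e\big]+I(G^n;U^n|Y^n,M,L^n)-I(G^n;Y^n,U^n|M,L^n).\label{eq:three}
\end{align}
We bound the three terms in turn.

\emph{First term.} Jensen's inequality over $Z_k$ gives
\[
\E\log(1+|Y_k|^2)\le\log2+\E\log(1+P_kv_k).
\]
By \eqref{eq:topup}, the average of the right-hand side over $k$ is less than $\theta=c+3$. Using the density $q(y)=(\pi\theta)^{-1}(1+|y|^2)^{-1-1/\theta}$ for each $Y_k$, we obtain
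\begin{equation}\label{eq:t1}
h(Y^n|L^n)-n\log\pi e\le n\log(2\theta)+\sum_k\E\log(1+P_kv_k).
\end{equation}

\emph{Second term.} Estimate $G_k$ by $v_kX_k^*Y_k/(1+P_kv_k)$. The error is $(G_k-v_kX_k^*Z_k)/(1+P_kv_k)$. The noise $Z_k$ is independent of $(G_k,X_k)$, so the conditional second moment of the error given $(X_k,L_k)$ is at most $v_k/(1+P_kv_k)$. Since $X_k$ is a function of $(M,Y^n)$, the Gaussian maximum entropy bound gives
\begin{align}
I(G^n;U^n|Y^n,M,L^n)&\le\sum_k\big[h(U_k|Y_k,X_k,L_k)-\log\pi e\big]\nonumber\\
&\le\sum_k\E\log\frac{1+\bar P_kv_k}{1+P_kv_k}.\label{eq:t2}
\end{align}

\emph{Third term.} From $(M,Y^n,U^n)$ one can form
\[
V_k=\frac{\sqrt\rho}{\bar P_k}\Big(X_k^*Y_k+\sqrt{\bar P_k-P_k}\,U_k\Big)+\sqrt{1-\rho/\bar P_k}\;Z_k''=\sqrt\rho\,G_k+N_k,
\]
where the $Z_k''$ are again fresh standard noises. Given $M$, $G^n$ and all noises before time $k$, the variable $N_k$ is $\mathcal{CN}(0,1)$. Hence $N^n$ is i.i.d.\ and independent of $(M,G^n)$. By data processing and Lemma~\ref{lem:learn}(b),
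\begin{equation}\label{eq:t3}
I(G^n;Y^n,U^n|M,L^n)\ge I(G^n;V^n|L^n)\ge J_n(\rho,\dots,\rho)-H(L^n)\ge nJ(\rho)-nH(L_1).
\end{equation}

Substitute \eqref{eq:t1}--\eqref{eq:t3} into \eqref{eq:three}. The terms $\E\log(1+P_kv_k)$ cancel. By \eqref{eq:HL} and \eqref{eq:topup},
\[
\frac1nI(M;Y^n)\le c-J(\rho)+\log(c+3)+\log(c+1)+2+2\log2 ,
\]
which implies the upper bound in \eqref{eq:loglog}.

\subsection{Lower Bound}

As in \cite[Lemma~1]{SNO}, we use uniform amplitude-limited symbols and the entropy power inequality. Let the $X_k$ be i.i.d.\ and uniform on the disk of radius $\sqrt\rho$. Then
\[
h(Y^n)\ge h(Y^n|G^n)\ge n\,\E\log(\pi e+\pi\rho|G_0|^2)\ge n(\log\pi e+c-1).
\]
By \eqref{eq:cond} and Lemma~\ref{lem:learn}(a), $h(Y^n|X^n)\le n\log\pi e+J_n(\rho,\dots,\rho)$. Subtracting and using Lemma~\ref{lem:learn}(c) gives the lower bound in \eqref{eq:loglog}.

\subsection{Passing to the Limit}

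Dominated convergence gives $c(\rho)/\log\rho\to\Pr(G_0\ne0)$. For $\rho\ge1$, let $\ell=\lceil\sqrt\rho\,\rceil$, so that $1/4\le\rho/\ell^2\le1$. Lemma~\ref{lem:quant} with $\Delta_k=1/\ell$ gives
\[
\big|J(\rho)-\bar H(\{\lfloor\ell G_k\rfloor\})\big|\le K .
\]
Also $\log\rho=2\log\ell+O(1)$. So the lower and upper limits of $J(\rho)/\log\rho$ are $\underline d/2$ and $\overline d/2$. Dividing \eqref{eq:loglog} by $\log\rho$ finishes the proof.

\section{Tightness of the Bounds: Proof of Theorem~\ref{thm:tight}}\label{sec:tight}

Both laws are built from random digits, and they contain the same amount of redundancy at each scale. In $\mathsf A$, each symbol benefits from the redundancy on its own. In $\mathsf B$, a block benefits only as much as its weakest symbol allows.

\subsection{The Two Laws}

Fix an integer $r\ge2$, and put $N=4^r$, $S=N^2$ and $\rho=4^S$. Then $\log r=\log\log\log\rho+O(1)$. Let
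\[
G_k=\sigma\Big(1+\sum_{j=1}^S2^{-j}D_{k,j}\Big),\qquad D_{k,j}\in\{0,1,i,1+i\},
\]
where $\sigma>0$ normalizes the power. The expression in parentheses has squared modulus in $[1,5]$. Hence $1/5\le\sigma^2\le1$ and $\kappa\le\log5$. We identify the four digits with the group $\mathbb Z_2^2$ and call $S-j$ the \emph{depth} of layer $j$.

\emph{Law $\mathsf A$.} The layers at depths $4^l$, for $r\le l<2r$, are identically zero. All other digits are independent and uniform. This law is i.i.d.

\emph{Law $\mathsf B$.} Time is divided into independent blocks of length $N$, with an offset $\Theta$ uniform on $\{0,\dots,N-1\}$. A layer is \emph{checked} if its depth lies in $[4^l,4^l+N)$ for some $r\le l<2r$. In each block, the $N$ digits of a checked layer are uniform subject to having sum zero. The other layers are uniform, and different layers are independent. This law is stationary and ergodic.

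\subsection{The Learning Curves}

Assign to a power $p$ the level $s=\min\{S,\lfloor\log_4p\rfloor\}$ if $p\ge1$, and $s=0$ if $p<1$. Its depth is $u=S-s$. Take $\Delta_k=\sigma2^{-s_k}$ in Lemma~\ref{lem:quant}. Then $Q_k$ is equivalent to the digits $D_{k,1},\dots,D_{k,s_k}$, which are those of depth at least $u_k$. Both hypotheses of the lemma hold, so under either law
\begin{equation}\label{eq:digits}
|J_n(p)-H(Q^n)|\le Kn .
\end{equation}

Let $g(u)=\#\{l: r\le l<2r,\ 4^l\ge u\}$. Under $\mathsf A$, exactly $g(u)$ zero layers have depth at least $u$. Under $\mathsf B$, the number of checked layers of depth at least $u$ lies between $Ng(u)$ and $N(g(u)+1)$, and each removes one digit per block. The offset does not affect the entropy rate. So for both laws and every power $a$, with level $s$ and depth $u$,
\[
|J(a)-(s-g(u))\log4|\le K .
\]
In particular, $|J_{\mathsf A}-J_{\mathsf B}|\le K$, and $\varphi(a)\asymp4^{g(u)}$ for $1\le a\le\rho$.

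We have $4^{g(u)}=N$ for $u\le4^r$, and $4^{g(u)}=S/4^l$ for $4^{l-1}<u\le4^l$ with $r<l\le2r$. It follows that
\begin{equation}\label{eq:gsum}
\max_{0\le u\le S}(u+1)4^{g(u)}\le2S,\qquad \sum_{u=1}^S4^{g(u)}\asymp rS .
\end{equation}
Powers $a<1$ contribute at most $1$ to $\Psi$ and at most $1+\log\rho$ to $\Gamma$. The choice $a=1$ gives $\Gamma\ge\frac12\log\rho$. Thus, for both laws,
\begin{equation}\label{eq:orders}
\Gamma(\rho)\asymp S,\qquad\Psi(\rho)\asymp rS .
\end{equation}

\subsection{The Capacities}

Since $\mathsf A$ is i.i.d., Theorems~\ref{thm:control} and \ref{thm:connection} give
\begin{equation}\label{eq:CA}
C_{\mathsf A}(\rho)\ge\log\Psi_{\mathsf A}(\rho)-1-\log5\ge\log S+\log r-K .
\end{equation}

For $\mathsf B$ we bound $W_n$ directly. Condition on $\Theta=\theta$. Any proper subset of the digits of a checked layer in a block is independent and uniform. So a check lowers the entropy only if the block lies inside $\{1,\dots,n\}$ and all of its symbols see that layer. Hence
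\[
H(Q^n|\Theta=\theta)\ge\Big(\sum_ks_k-\sum_{\beta}N\big(g(\max_{k\in\beta}u_k)+1\big)\Big)\log4,
\]
where $\beta$ runs over the complete blocks. The powers in $[0,\rho]$ of level $s$ have Lebesgue measure at most $4^{s+1}$. At most $2N$ symbols lie outside complete blocks. Therefore
\[
\int_{[0,\rho]^n}e^{-H(Q^n|\Theta=\theta)}\,dp\le4^n(S+1)^{2N}\,\Sigma^{\,n/N},
\qquad
\Sigma=\sum_{u\in\{0,\dots,S\}^N}4^{N(g(\max_ku_k)+1)} .
\]
At most $(v+1)^N$ vectors $u$ have maximum $v$. By \eqref{eq:gsum}, $\Sigma\le(S+1)(8S)^N$.

By \eqref{eq:digits}, $J_n(p)\ge H(Q^n|\Theta)-Kn$. By convexity, $e^{-H(Q^n|\Theta)}$ is at most the average over $\theta$ of $e^{-H(Q^n|\Theta=\theta)}$. Consequently,
\[
\limsup_nW_n(\rho)\le K+\log(32S)+\frac{\log(S+1)}{N}.
\]
The last term is at most $1$, because $N=\sqrt S$. Theorem~\ref{thm:connection} now gives $C_{\mathsf B}(\rho)\le\log S+K$. Together with \eqref{eq:orders} and \eqref{eq:CA}, this proves the theorem.

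\section{Conclusion}

We determined the pre-log of the single-antenna noncoherent channel for every stationary fading law of finite power. When $\E\log|G_0|>-\infty$, we reduced the capacity, up to a constant, to a power control problem with an entropy reward. The learning curve determines the value of that problem up to a triple logarithm, and in general no more precisely.

Several questions remain. When $\E\log|G_0|=-\infty$, our bounds leave a double-logarithmic gap. Feedback cannot raise the pre-log, but we have not determined its effect on the lower-order terms. With several transmit antennas, the input also selects which combination of the gains is observed, so the control problem is no longer one of powers alone.

\appendices

\section{Achievability with I.I.D.\ Inputs}\label{app:coding}

We recall a standard argument. Let the fading be ergodic and the inputs i.i.d., and fix $n$ and $\delta>0$. Put $I=I(X^n;Y^n)$, and let $\imath_k$ be the $n$-letter information density evaluated on the window that starts at time $k$. The sequence $\{\imath_k\}$ is stationary and ergodic, with mean $I$.

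Draw a random codebook of length $b$. The windows inside $\{1,\dots,b\}$ split into $n$ families, each consisting of disjoint windows. The decoder accepts a codeword if the sum of $\imath_k$ over at least one family exceeds $b(I-\delta)/n$.

By the ergodic theorem, the transmitted codeword is accepted with probability tending to one. For any other codeword, the windows in a family are independent given the output, so the exponential of the sum has mean at most one. Such a codeword is accepted with probability at most $ne^{-b(I-\delta)/n}$. Hence every rate below $I/n$ is achievable.

\section{Proof of Lemma~\ref{lem:quant}}\label{app:quant}

Since $Q^n$ is a function of $G^n$, we have $J_n(p)=I(Q^n;V^n)+I(G^n;V^n|Q^n)$.

(a) This identity gives $J_n(p)\ge H(Q^n)-\sum_kH(Q_k|V_k)$. A constant $Q_k$ contributes zero to the sum. Otherwise, $Q_k-\lfloor V_k/(\sqrt{p_k}\Delta_k)\rfloor$ is a pair of integers, each of absolute value at most $1+\sqrt5\,|Z_k|$. An integer variable with bounded absolute mean has bounded entropy, so $H(Q_k|V_k)\le K$.

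(b) The identity also gives $J_n(p)\le H(Q^n)+\sum_k[h(V_k|Q_k)-\log\pi e]$. If $Q_k$ determines $G_k$, the $k$th term is zero. Otherwise, $G_k$ is within $\Delta_k/\sqrt2$ of the center of its cell, so the term is at most $\log(1+p_k\Delta_k^2/2)\le\log3$.

\section{Proof of Corollary~\ref{cor:examples}}\label{app:examples}

(a) This follows from Theorems~\ref{thm:control} and \ref{thm:connection}.

(b) Here $c(\rho)=\log(1+\rho)$, so the lower bound follows from \eqref{eq:loglog}. For $\rho\le1$, the upper bound holds because $\Cav\le\log3$ and $J(\rho)\le\log(1+\rho)$.

Now let $1\le a\le\rho$. The part of the unit circle inside a square of side $a^{-1/2}$ consists of at most four arcs, of total length at most $4a^{-1/2}$. It therefore meets at most $K\sqrt{\rho/a}$ cells of a grid of side $\rho^{-1/2}$. Applying Lemma~\ref{lem:quant} at both scales gives $J(\rho)\le J(a)+\frac12\log(\rho/a)+K$. Hence
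\[
\Psi(\rho)\le1+Ke^{-J(\rho)}\int_0^\rho\sqrt{\rho/a}\,da=1+2K\varphi(\rho).
\]
Since $\varphi(\rho)\ge1/2$, Theorem~\ref{thm:main} gives $\Cav(\rho)\le\log\rho-J(\rho)+K$.

(c) The redraw times are almost surely a function of the fading, and their entropy is at most $\log2$ per symbol. Given these times, a run of length $\lambda$ contributes $\log(1+a\lambda)$ to the mutual information. Runs occur at rate $\epsilon$. Using $\lambda\ge1$ for the lower bound and Jensen's inequality for the upper bound,
\[
\epsilon\log(1+a)\le J(a)\le\epsilon\log(1+a/\epsilon)+\log2\le\epsilon\log(1+a)+1.07 .
\]
The first inequality gives $2+\Psi(\rho)\le2(1+\rho)^{1-\epsilon}$. So $\Cav(\rho)\le(1-\epsilon)\log(1+\rho)+\log2$ by Theorem~\ref{thm:main}.

By convexity of $x\mapsto\log(1+\rho e^x)$, we have $c(\rho)\ge\log(1+\rho)-\kappa$, and here $\kappa<0.58$. Theorem~\ref{thm:prelog} then gives $C(\rho)\ge(1-\epsilon)\log(1+\rho)-2.65$.

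\end{document}
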